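\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\FPT}{\ensuremath{\mathrm{FPT}}\xspace}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}\xspace}
\newcommand{\W}[1]{\ensuremath{\mathrm{W[#1]}}}
\newcommand{\DAKC}{\textsc{Dir-AKC}\xspace}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{A Dichotomy and an Optimal Algorithm for the Anchored $k$-Core Problem on Directed Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Directed Anchored $k$-Core} problem asks whether a directed graph has an induced subgraph on at least $p$ vertices in which at most $b$ vertices have in-degree below $k$. For graphs of maximum degree $\Delta$ and $k\geq\Delta/2$, Chitnis, Fomin and Golovach solved it in time $2^{O(\Delta^3b+\Delta^2bp)}\cdot n^{O(1)}$. They left open both the range $k<\Delta/2$ and the parameterization by $b$ alone. We settle the two questions by proving the following.
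\begin{itemize}
\item If $k\geq \Delta/2$, then the problem can be solved deterministically in time $\Delta^{O(b)}\cdot n^{O(1)}$, whatever the value of $p$.
\item Under the Exponential Time Hypothesis, the factor $\Delta^{O(b)}$ is optimal up to the constant in the exponent, even on acyclic graphs.
\item For every $k\geq2$ and every $\Delta>2k$, the problem is \W{P}-complete parameterized by $p$.
\end{itemize}
This completes the classification of all pairs $(k,\Delta)$ for both parameters $b$ and $p$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Imagine a platform on which every member writes a newsletter and reads those of some other members. A member stays as long as at least $k$ of the authors she reads are still writing. When she leaves, her readers lose an author and may leave in turn. The owner of the platform can pay $b$ members to stay no matter what happens. Whom should the owner pay so that the surviving community is as large as possible?

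Draw an arc from each author to each of her readers. If nobody is paid, the survivors form the largest induced subgraph of minimum in-degree at least $k$. This is the directed form of Seidman's \emph{$k$-core}~\cite{Seidman}.

\medskip
\noindent\textbf{Anchored Cores:} The paid members are called \emph{anchors}. Bhawalkar, Kleinberg, Lewi, Roughgarden and Sharma~\cite{BKLRS} introduced the problem of choosing anchors in undirected graphs, and Chitnis, Fomin and Golovach~\cite{CFG} formulated the directed version.
\begin{center}
\noindent\framebox{\begin{minipage}{4.5in}
\textsc{Directed Anchored $k$-Core} (\DAKC)\\
\emph{Input}: A directed graph $G$ and integers $b\geq 0$ and $k,p\geq 1$.\\
\emph{Parameter}: $b$ or $p$.\\
\emph{Question}: Is there a set $H$ of at least $p$ vertices such that at most $b$ of them have fewer than $k$ in-neighbors in $H$?
\end{minipage}}
\end{center}
The problem is trivial for $b\geq p$. So an algorithm is stronger when its parameter is $b$, and a hardness result is stronger when its parameter is $p$.

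\medskip
\noindent\textbf{Parameterized Complexity:} A problem with parameter $\kappa$ is \emph{fixed-parameter tractable} (\FPT) if it has an algorithm with running time $f(\kappa)\cdot n^{O(1)}$. Hardness for any of the classes $\W1\subseteq\W2\subseteq\dots\subseteq\W{P}$ is evidence that there is no such algorithm. The class \W{P} consists of the problems solvable in \FPT time with $f(\kappa)\log n$ nondeterministic bits. The \emph{Exponential Time Hypothesis} (ETH) states that for some $\eta>0$, \textsc{3-Sat} with $N$ variables cannot be solved in time $O(2^{\eta N})$. See~\cite{Cygan,FlumGrohe} for background.

\medskip
\noindent\textbf{Previous Results:} On undirected graphs the problem is polynomial for $k\leq2$ and \NP-hard for $k\geq3$~\cite{BKLRS}, also in the planar case~\cite{CFGaaai}. The opposite task of deleting vertices to make the $k$-core small is studied in~\cite{Mathieson,LMS}.

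The results on \DAKC that we improve are those of~\cite{CFG}; we quote the numbering of the arXiv version. Parameterized by $p$, the problem is \FPT for $k=1$ and \W1-hard for $k\geq2$ when degrees are unbounded (Theorems~2 and~3 there). The main result concerns graphs of maximum degree at most $\Delta$. It is an algorithm with running time
\[
2^{O(\Delta^3b+\Delta^2bp)}\cdot n^{O(1)}\qquad\text{for } k\geq\Delta/2
\]
(Theorem~4). For $k>\Delta/2$ every solution has at most $(\Delta+1)b$ vertices, which leads to the time $2^{O(\Delta^2b)}\cdot n\log n$ (Lemma~3). For $k<\Delta/2$ the problem is \W2-hard parameterized by $b$ (Theorem~5), but on directed acyclic graphs (DAGs) it is \FPT parameterized by $\Delta+p$ (Theorem~6).

Two cases were thus left unresolved. The first is the parameter $p$ for $2\leq k<\Delta/2$, where the authors single out $k=2$, $\Delta=5$. The second is the parameter $b$ for $k=\Delta/2$, which they leave open even for DAGs. We know of no later progress on either case.

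\medskip
\noindent\textbf{Our Results:} In Section~\ref{sec:hard} we prove that \DAKC parameterized by $p$ is \W{P}-complete for all $k\geq2$ and $\Delta>2k$. In Section~\ref{sec:alg} we solve the problem in time $\Delta^{O(b)}\cdot n^{O(1)}$ for $k\geq\Delta/2$. This removes $p$ from the running time and lowers the exponent to $O(b\log\Delta)$, which is new also for $k>\Delta/2$. In Section~\ref{sec:concl} we show that this exponent is optimal under ETH. The classification is now as follows, with the second row due to~\cite{CFG}.
\begin{center}
\begin{tabular}{l|l|l}
 & parameter $b$ & parameter $p$\\ \hline
$\Delta\leq 2k$ & time $\Delta^{O(b)}\cdot n^{O(1)}$ & time $\Delta^{O(p)}\cdot n^{O(1)}$\\
$\Delta>2k$, $k=1$ & \W2-hard & \FPT\\
$\Delta>2k$, $k\geq2$ & \W{P}-complete & \W{P}-complete
\end{tabular}
\end{center}

Several ingredients come from earlier work. Lemma~\ref{lem:majority} is a variant of the degree counting in~\cite{CFG}. Lemma~\ref{lem:locate} adapts the important separators of Marx~\cite{Marx06} and the branching of Chen, Liu and Lu~\cite{CLL}. It also uses an idea from the bound of Anand, Lee, Li and Saranurak~\cite{ALLS} on all-subsets important separators, namely that $2q$ sources suffice to certify a separator of size $q$. Replicating a circuit and feeding its outputs back are familiar devices in \W{P}-hardness proofs; see~\cite{ADF,Marx13,Mathieson}. The main new step is Lemma~\ref{lem:explore}. It lets the algorithm pay $\Delta^{O(1)}$ for each anchor, whereas the usual branching pays a constant factor for each of up to $\Theta(\Delta b)$ edges leaving a solution.

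\section{Preliminaries}\label{sec:prelim}
Directed graphs have no loops or parallel arcs, but may contain two opposite arcs. The \emph{degree} of a vertex is the sum of its in-degree and out-degree. Adjacency and connectivity ignore the directions of arcs. Throughout, $n=|V(G)|$.

For $H\subseteq V(G)$, let $A(H)$ be the set of vertices of $H$ with fewer than $k$ in-neighbors in $H$. We call them the \emph{anchors of $H$} and put $a(H)=|A(H)|$. Define
\[
\opt(G,b)=\max\{|H| : H\subseteq V(G),\ a(H)\leq b\},
\]
so that \DAKC asks whether $\opt(G,b)\geq p$. Note that $A(H)$ depends only on $G[H]$, and that
\[
A(H\cup H')\subseteq A(H)\cup A(H').
\]
Hence for every $B\subseteq V(G)$ there is a unique largest set $H$ with $A(H)\subseteq B$. We denote it by $\core(B)$. It is computed by repeatedly deleting vertices outside $B$ of in-degree less than $k$. Guessing $B$ shows that \DAKC is in \W{P} for each of the two parameters, and that it can be solved in time $n^{b+O(1)}$.

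We use the fact that a set of size $x$ has at most $(e(1+x/y))^y$ subsets of size at most $y$. The hardness proof needs the following expanders.

\begin{lemma}\label{lem:expander}
For every $k\geq2$ there is a positive integer $c$ with the following property. For all sufficiently large $M$, one can construct in time polynomial in $M$ a directed graph $F$ on $M$ vertices, with all in-degrees and out-degrees equal to $k$, such that for all $b$ and $X\subseteq V(F)$: if at most $b$ vertices of $X$ have an in-neighbor outside $X$, then $\min\{|X|,M-|X|\}\leq cb$.
\end{lemma}

\begin{proof}
Alon~\cite[Theorem~1.3]{Alon}, building on~\cite{MOP}, proved that for fixed $d\geq3$ and $\varepsilon>0$, and all large $M$ with $Md$ even, one can construct in polynomial time a $d$-regular graph on $M$ vertices whose nontrivial eigenvalues are at most $\lambda=2\sqrt{d-1}+\varepsilon$ in absolute value. Take $d=2k$ and choose $\varepsilon$ so that $\gamma=(d-\lambda)/2$ is positive. By the standard eigenvalue bound on edge expansion, at least $\gamma\min\{|X|,M-|X|\}$ edges have exactly one end in $X$. Orient the graph along an Euler tour. Exactly half of these edges then enter $X$, and by assumption at most $kb$ arcs do so. Thus $c=\lceil 2k/\gamma\rceil$ works.
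\end{proof}

\section{\DAKC parameterized by the size of the core}\label{sec:hard}
The hardness proofs in~\cite{CFG} produce DAGs, and DAGs of bounded degree are tractable for the parameter $p$. Our reduction must therefore use cycles. We build a circuit and an expander that depend on each other, so that either both survive or almost nothing does.

\begin{theorem}\label{thm:hard}
For every fixed $k\geq2$, \DAKC parameterized by $p$ is \W{P}-complete on directed graphs of maximum degree at most $2k+1$. Unless ETH fails, it cannot be solved on these graphs in time $f(p)\cdot n^{o(p)}$ for any computable function $f$.
\end{theorem}

\begin{proof}
We reduce from the following \W{P}-complete problem~\cite{ADF,FlumGrohe}.
\begin{center}
\noindent\framebox{\begin{minipage}{4.5in}
\textsc{Weighted Monotone Circuit Satisfiability}\\
\emph{Input}: A circuit $C$ of binary AND and OR gates, and an integer $b\geq1$.\\
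\emph{Parameter}: $b$.\\
\emph{Question}: Is $C$ satisfied by an assignment with at most $b$ true inputs?
\end{minipage}}
\end{center}
We may assume that the output of $C$ is a gate and that $b$ is at most the number of inputs. Let $c$ be the constant from Lemma~\ref{lem:expander}, and put
\[
L=(c+1)b+1,\qquad p=(3c+2)b+1 .
\]
The graph $G$ is built in four steps.
\begin{itemize}
\item Take $L$ copies $C_1,\dots,C_L$ of $C$ that share their inputs. Reduce all fan-outs to at most two by inserting binary trees of identity gates. Then insert one more identity gate, called a \emph{buffer}, into every wire, including the $L$ output wires. Let $o_j$ be the buffer on the output wire of $C_j$. An input $x$ and the identity gates that distribute its value form the \emph{tree of $x$}. Every other new gate is considered a part of its copy $C_j$. Call the resulting circuit $C^*$. Its nodes are vertices of $G$ and its wires are arcs.
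\item Add the graph $F$ of Lemma~\ref{lem:expander} on $M$ vertices, where $M$ is of polynomial size and at least $p+k(|V(C^*)|+L)+2L$.
\item Choose $L$ arcs $(u_j,v_j)$ of $F$ with distinct heads. Subdivide $(u_j,v_j)$ by a new vertex $y_j$ and add the arc $(o_j,y_j)$. We regard $y_j$ as an AND gate with inputs $u_j$ and $o_j$.
\item Add $k-2$ \emph{supply arcs} entering each AND gate, and $k-1$ supply arcs entering each identity gate and each OR gate. Their tails are pairwise distinct vertices of $F$, different from all $u_j$ and $v_j$.
\end{itemize}
A vertex of $F$ has in-degree $k$ and out-degree at most $k+1$. An OR gate has in-degree $k+1$, and every other gate has in-degree $k$. Gates and inputs have out-degree at most two. As $k\geq2$, the maximum degree is at most $2k+1$. The in-degrees imply the following for every $H\subseteq V(G)$.
\begin{quote}
$(\ast)$ An OR gate in $H\setminus A(H)$ has at least one of its two inputs in $H$. Any other gate in $H\setminus A(H)$, and any vertex of $F$ in $H\setminus A(H)$, has all its in-neighbors in $H$.
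\end{quote}

Suppose that an assignment with at most $b$ true inputs satisfies $C$. Let $H$ consist of $V(F)$, all the $y_j$, and all the nodes of $C^*$ that evaluate to true. The anchors of $H$ are the true inputs, and $|H|\geq M\geq p$.

Conversely, let $a(H)\leq b$ and $|H|\geq p$, and put $X=H\cap V(F)$. Suppose that $v\in X$ has an in-neighbor outside $X$ in the original graph $F$. By $(\ast)$, either $v$ is an anchor, or $v=v_j$ and $y_j$ is an anchor. So there are at most $b$ such vertices, and $\min\{|X|,M-|X|\}\leq cb$.

Assume that $|X|\leq cb$. Every buffer in $H\setminus A(H)$ receives a supply arc from $X$, so there are at most $cb$ such buffers, and at most $(c+1)b$ buffers in $H$ altogether. Every other vertex of $H\setminus(X\cup A(H))$ is a gate with an in-neighbor that is a buffer in $H$. A buffer has only one out-neighbor. Therefore $|H|\leq |X|+a(H)+cb+(c+1)b<p$, a contradiction.

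Hence $M-|X|\leq cb$. Since $L>cb+b$, there is an index $j$ such that $v_j\in H$ and there is no anchor among $v_j$, $y_j$ and the gates of $C_j$. By $(\ast)$ we have $y_j,o_j\in H$. Set an input $x$ to true if and only if the tree of $x$ contains an anchor. At most $b$ inputs are then true. If a node of the tree of $x$ lies in $H$, then by walking back towards the source $x$ and using $(\ast)$ we meet an anchor, so $x$ is true. By $(\ast)$ and induction in topological order, every gate of $C_j$ that lies in $H$ evaluates to true. This applies to $o_j$, so $C$ is satisfied.

The reduction runs in polynomial time and has $p=O(b)$. The circuit problem contains \textsc{Dominating Set}, which has no $f(b)\cdot n^{o(b)}$-time algorithm under ETH~\cite{CHKX}. This gives the second statement.
\end{proof}

In this construction $M\geq n/2$. Thus it is \W{P}-hard even to distinguish $\opt(G,b)\leq(3c+2)b$ from $\opt(G,b)\geq n/2$.

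\section{\DAKC on graphs of degree at most $2k$}\label{sec:alg}
In this section $G$ has maximum degree at most $\Delta$, where $2\leq\Delta\leq2k$. We put $\delta=\Delta+1$.

Let $\Gamma$ be the undirected multigraph obtained from $G$ by turning every arc into an edge, adding a new vertex $s$, and joining $s$ by one edge to every vertex of in-degree less than $k$. In $\Gamma$, every vertex other than $s$ has degree at most $\delta$. For disjoint sets $X,Y\subseteq V(\Gamma)$, let $e(X,Y)$ be the number of edges between them, and let $d(X)=e(X,V(\Gamma)\setminus X)$.

\begin{lemma}\label{lem:majority}
If $Y\subseteq H\subseteq V(G)$, then
\[
e(Y,V(\Gamma)\setminus H)\leq e(Y,H\setminus Y)+\delta\,|A(H)\cap Y| .
\]
In particular, $d(H)\leq\delta\, a(H)$.
\end{lemma}

\begin{proof}
A vertex of $H\setminus A(H)$ is not adjacent to $s$. So its degree in $\Gamma$ is at most $2k$, which is at most twice its number of in-neighbors in $H$. An anchor has degree at most $\delta$. Let $m$ be the number of arcs of $G[Y]$. Summing the degrees over $Y$ gives
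\[
2m+e(Y,H\setminus Y)+e(Y,V(\Gamma)\setminus H)\leq 2\bigl(m+e(Y,H\setminus Y)\bigr)+\delta\,|A(H)\cap Y|.\qedhere
\]
\end{proof}

We call a nonempty connected set $H\subseteq V(G)$ \emph{important} if there is no connected set $H'\supsetneq H$ with $a(H')\leq a(H)$. Most of this section is spent on listing the important sets that contain a given vertex. The search moves through $H$ and keeps a separator between the part it has handled and the part it has not.

Formally, a \emph{front} of an important set $H$ is a pair $(T,U)$ of disjoint subsets of $H$ such that $U\neq H$ and every vertex of $H$ adjacent to $U$ lies in $T\cup U$. The algorithm will know $T$, but neither $U$ nor $H$. As $H$ is connected, every vertex of $U$ is joined to $T$ by a path of $\Gamma[T\cup U]$. In particular, $T=\emptyset$ implies $U=\emptyset$.

We first show how to find the anchors that lie in a given set with a small boundary.

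\begin{lemma}\label{lem:locate}
Let $T\subseteq Z\subseteq V(G)$, let $m\geq\max\{|T|,d(Z)\}$ and let $q\geq1$ be an integer. In time $(\delta(1+m/q))^{O(q)}\cdot n^{O(1)}$ one can compute a list of $(\delta(1+m/q))^{O(q)}$ sets with the following property. If $(T,U)$ is a front of an important set $H$ and $|A(H)\cap U\cap Z|\leq q$, then $A(H)\cap U\cap Z$ is on the list.
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices of $Z$ that lie in $T$, or have a neighbor outside $Z$ in $\Gamma$, or have in-degree greater than $k$. Put $R=Z\setminus N$. A vertex of $R$ has in-degree exactly $k$ and out-degree at most $k$, and all its neighbors lie in $Z$.

To bound $|N|$, sum the in-degree minus the out-degree over the vertices of $Z$. The sum is at most $d(Z)\leq m$. A vertex of in-degree greater than $k$ contributes at least $1$, and a vertex of in-degree $k$ contributes at least $0$. The remaining vertices are adjacent to $s$, so there are at most $m$ of them, and each contributes at least $-\Delta$. Hence at most $\delta m$ vertices of $Z$ have in-degree greater than $k$, and $|N|\leq(\delta+2)m$.

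Fix $H$ and $U$ as in the statement, and write $A=A(H)$. We try all subsets of $N$ of size at most $q$ for $A\cap U\cap N$. It remains to find
\[
Q=A\cap U\cap R.
\]
Let $G'$ be obtained from $G[Z]$ by deleting all arcs that enter $N$. Paths in $G'$ are understood to be directed. Put $D_0=N\setminus H$. For $D\subseteq D_0$, a \emph{$D$-cut} is a subset of $R$ that meets every path of $G'$ from $D$ to $Q$. Trivially, $Q$ is a $D$-cut.

\begin{claim}\label{cl:protect}
The set $Q$ meets every path of $G'$ from $D_0$ to $(T\cup U)\cap Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:protect}]
The first vertex of such a path is outside $H$, and all its other vertices are in $R$. So the path avoids $T$ and ends in $U$. Let $x$ be its last vertex outside $U$, and let $y\in U\cap R$ be the next one. Since $x\notin T\cup U$, we have $x\notin H$. As $y$ has only $k$ in-neighbors, it is an anchor.
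\end{proof}

\begin{claim}\label{cl:sources}
There is a set $D\subseteq D_0$ with $|D|\leq2q$ such that $Q$ is the only $D$-cut of size at most $|Q|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sources}]
We first show that $Q$ is the only $D_0$-cut of size at most $|Q|$. Let $C$ be such a cut. Let $W$ be the set of vertices $w\in R$ that have a path to $Q$ in $G'[R]$ with no vertex in $C$, except possibly $w$ itself. Then $Q\subseteq W$ and $H\cup W$ is connected. Consider an in-neighbor $u$ of a vertex of $W\setminus C$. If $u\in R$, then $u\in W$. If $u\in N$, then $u\notin D_0$ because $C$ is a $D_0$-cut, so $u\in H$. Thus every vertex of $W\setminus C$ has $k$ in-neighbors in $H\cup W$, and
\[
A(H\cup W)\subseteq(A\setminus Q)\cup C .
\]
Since $H$ is important, $W\subseteq H$. A vertex of $Q\setminus C$ would now have $k$ in-neighbors in $H$, which is impossible for an anchor. Hence $Q\subseteq C$, and so $C=Q$.

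Turn $G'$ into a flow network by splitting every $v\in R$ into an arc $(v^-,v^+)$ of capacity one. Add a source with arcs to $D_0$, and a sink with arcs from all $v^+$ with $v\in Q$. All arcs other than the arcs $(v^-,v^+)$ have infinite capacity. An integral maximum flow has value $|Q|$ and uses at most $q$ arcs leaving the source. The nodes reachable from the source in the residual network define a minimum cut, and this cut must be $Q$. So for each $v\in Q$ we can choose a residual path from the source to $v^-$.

Let $D$ be the set of vertices of $D_0$ whose arc from the source is used by the flow or by one of these paths. Then $|D|\leq2q$. Delete the other arcs leaving the source. The flow is still maximum, and every $v^-$ with $v\in Q$ is still reachable in the residual network. Therefore every minimum cut has $v^-$ on the source side, while $v^+$ is necessarily on the sink side. It follows that every minimum $D$-cut equals $Q$.
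\end{proof}

We try all subsets of $N$ of size at most $2q$ for $D$. From now on, let $D$ be as in Claim~\ref{cl:sources}. Call a set $X$ \emph{admissible} if $N\setminus D\subseteq X\subseteq Z\setminus D$. For such a set, let $\beta(X)$ be the set of vertices of $X\cap R$ that have an in-neighbor outside $X$, and let $f(X)=|\beta(X)|$. The function $f$ is submodular. Hence among the admissible supersets of $X$ that minimize $f$ there is a unique largest one. We denote it by $\cl(X)$; it is found by a maximum flow computation.

Let $P$ be the set of vertices of $Z$ that cannot be reached from $D$ in $G'-Q$, including $Q$ itself. This set is admissible and satisfies $\beta(P)\subseteq Q$. By Claim~\ref{cl:protect} it contains $(T\cup U)\cap Z$. For every admissible $X$, the set $\beta(X)$ meets all paths of $G'$ from $D$ to $X$. So Claim~\ref{cl:sources} gives:
\begin{equation}\label{eq:unique}
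\text{if $X\supseteq Q$ is admissible and $f(X)\leq|Q|$, then $\beta(X)=Q$ and $X\subseteq P$.}
\end{equation}
Next, let $X\subseteq P$ be admissible and $X'=\cl(X)$. Then $f(X')\leq f(X'\cap P)$, and submodularity gives $f(X'\cup P)\leq f(P)\leq|Q|$. By~\eqref{eq:unique} and the definition of $\cl$,
\begin{equation}\label{eq:closure}
\cl(X)\subseteq P\qquad\text{and}\qquad f(\cl(X))\leq f(P)\leq|Q| .
\end{equation}

We now branch, starting from $X=\cl(N\setminus D)$ with all vertices unmarked. At each node of the search tree we record $\beta(X)$ as a candidate for $Q$. If some unmarked vertex $v\in R\setminus X$ is adjacent to $X$, we pick one and create two branches. In the first we \emph{mark} $v$. In the second we \emph{add} $v$, that is, we replace $X$ by $\cl(X\cup\{v\})$. Every addition increases $f(X)$, because $X$ was the largest minimizer.

Follow the branch that adds $v$ if $v\in P$ and marks $v$ otherwise. By~\eqref{eq:closure}, it keeps $X\subseteq P$ and makes at most $q$ additions. When it ends, no vertex of $(P\cap R)\setminus X$ is adjacent to $X$. Take a vertex of $Q$ and a path from it to $T$ in $\Gamma[T\cup U]$. Up to its first vertex in $N$, this path stays in $Z$ and hence in $P$. That vertex lies in $N\setminus D\subseteq X$, so the whole initial part of the path lies in $X$. Thus $Q\subseteq X$, and $\beta(X)=Q$ by~\eqref{eq:unique} and~\eqref{eq:closure}.

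The vertices marked on this branch lie in $R\setminus P$ and are adjacent to $P$. We count the arcs between these two sets. At most $\delta|N|$ of them have an end in $N$. At most $\delta q$ go from $R\setminus P$ to $P\cap R$, because their heads lie in $Q$. Finally, in-degrees in $R$ are at least the out-degrees, so the number of arcs leaving $P\cap R$ is at most the number of arcs entering it, which is at most $\delta|N|+\delta q$. Therefore the branch has length at most
\[
h=q+2\delta(|N|+q)=O(\delta^2(m+q)).
\]
We explore only branches of length at most $h$ with at most $q$ additions. The search tree then has at most $(h+1)(e(1+h/q))^q$ nodes. Multiplying by the numbers of choices for $D$ and for $A\cap U\cap N$ gives the claimed bound.
\end{proof}

The next lemma provides the sets $Z$ to which Lemma~\ref{lem:locate} is applied. We grow a region around $T$ while doubling a family of edge-disjoint paths towards $s$. If $U$ keeps crossing the boundary of the region, then the number of pieces of these paths inside $U$ grows geometrically. By Lemma~\ref{lem:majority}, this requires many anchors.

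Let $r$ be the least integer with $(4/3)^{r-1}\geq48\delta$. Observe that $2^r=\delta^{O(1)}$.

\begin{lemma}\label{lem:explore}
Given a set $T\subseteq V(G)$ of size $\tau\geq1$, one can compute in time $(\delta n)^{O(1)}$ sets $T\subseteq Z_1\subseteq\dots\subseteq Z_r\subseteq V(G)$ with $d(Z_i)\leq2^r\delta\tau$ and with the following property. Let $S_i$ be the set of vertices of $V(G)\setminus Z_i$ adjacent to $Z_i$. For every front $(T,U)$ of an important set $H$, at least one of the following holds:
\begin{itemize}
\item[(i)] $|A(H)\cap U\cap Z_r|\geq\tau/(8\delta)$;
\item[(ii)] $|S_i\cap U|\leq\tau/2$ for some $i\in\{1,\dots,r\}$;
\item[(iii)] $\Gamma[U\setminus Z_r]$ has $2\tau$ vertex-disjoint paths from $S_r$ to $A(H)$, where one-vertex paths are allowed.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $Z_0$ with $T\subseteq Z_0\subseteq V(G)$ so that $d(Z_0)$ is minimum. Then $d(Z_0)\leq\delta\tau$. We grow a set $Z\subseteq V(G)$, initially $Z_0$, together with a family of edge-disjoint paths of $\Gamma-Z_0$ called \emph{traces}. The last vertex of a trace is its \emph{head}. It lies outside $Z$ and is adjacent to $Z$, while all other vertices of the trace lie in $Z$. For every edge leaving $Z_0$, we start with a one-vertex trace at the outer end of that edge; these are the \emph{initial} traces. We maintain two invariants.
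\begin{itemize}
\item[(a)] Every edge between $Z\setminus Z_0$ and $V(\Gamma)\setminus Z$ is the last edge of a trace.
\item[(b)] The traces can be continued from their heads to $s$ by pairwise edge-disjoint paths of $\Gamma-Z$.
\end{itemize}
For $Y\subseteq V(G)\setminus Z$, let $\mu(Y)$ be the number of traces with head in $Y$. By Menger's theorem, (b) holds if and only if
\begin{equation}\label{eq:menger}
\mu(Y)\leq e\bigl(Y,V(\Gamma)\setminus(Y\cup Z)\bigr)\qquad\text{for all }Y\subseteq V(G)\setminus Z .
\end{equation}
At the start, this is the inequality $d(Z_0)\leq d(Z_0\cup Y)$.

To \emph{split} a trace with head $u$, we proceed as follows. If $u=s$, we stop. If a new one-vertex trace at $u$ can be added without violating (b), we add it and stop. Otherwise, a maximum flow computation finds a set $Y\ni u$ for which~\eqref{eq:menger} is an equality. Fix continuations as in (b). Those that start in $Y$ use all the edges from $Y$ to $V(\Gamma)\setminus(Y\cup Z)$. So each of them leaves $Y$ exactly once, and the other continuations avoid $Y$. We extend every trace with head in $Y$ along its continuation to the first vertex outside $Y$, and we add $Y$ to $Z$. This preserves (a) and (b). Then we try again with the new head of the given trace. The procedure terminates because $Z$ grows.

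In round $i=1,\dots,r$ we split, one after another, all the traces present at the beginning of the round. Let $Z_i$ be the set $Z$ after round $i$. At that moment there are at most $2^i\delta\tau$ traces. An edge from $Z_0$ to $V(\Gamma)\setminus Z_i$ still has its initial one-vertex trace. Together with (a), this shows that $d(Z_i)\leq2^i\delta\tau$ and that the heads other than $s$ are exactly the vertices of $S_i$.

Now fix $H$ and $U$, and let $A=A(H)$ and $q=|A\cap U\cap Z_r|$. A trace is \emph{live} if its head lies in $U$. A \emph{segment} is a maximal subpath of a trace with all its vertices in $U$. Segments may get longer over time, but they never merge or disappear. A segment is \emph{original} if it begins at the first vertex of an initial trace. Let $\ell_i$ be the number of live traces and $g_i$ the number of non-original segments after round $i$, with $g_0=0$.

\begin{claim}\label{cl:growth}
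For every $i\geq1$ we have $g_i-g_{i-1}\geq\ell_i/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:growth}]
Consider a trace that is live after round $i$. If its last segment appeared during this round, we charge the trace to that segment. Otherwise its head was in $U$ throughout the round. Splitting it then created a new trace at a vertex of $U$, and we charge it to the first segment of that new trace. Only segments that appeared in round $i$ are charged, and each of them is charged at most twice.
\end{proof}

For $Y\subseteq U\setminus Z_0$, put $\out(Y)=e(Y,U\setminus(Y\cup Z_0))$.

\begin{claim}\label{cl:count}
For every $Y\subseteq U\setminus Z_0$, after any round, at most $2\out(Y)+\delta|A\cap Y|$ non-original segments begin in $Y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Continue all traces to $s$ as in (b). We obtain edge-disjoint paths of $\Gamma-Z_0$. To each segment beginning in $Y$, assign the first edge after its beginning on which its path leaves $Y$. As $Y\subseteq U$, the path leaves $Y$ before its next segment begins, so distinct segments get distinct edges.

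Every neighbor of $Y$ in $H$ lies in $U\cup T\subseteq U\cup Z_0$. Hence the number of assigned edges is at most $\out(Y)+e(Y,V(\Gamma)\setminus H)$, and also $e(Y,H\setminus Y)\leq\out(Y)+e(Y,Z_0)$. By Lemma~\ref{lem:majority}, at most
\[
2\out(Y)+e(Y,Z_0)+\delta|A\cap Y|
\]
segments begin in $Y$. Exactly $e(Y,Z_0)$ of them are original.
\end{proof}

\begin{claim}\label{cl:live}
For every $i\geq1$ we have $g_i\leq2\ell_i+\delta q$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:live}]
Let $Y=(U\cap Z_i)\setminus Z_0$. By (a), exactly $\out(Y)$ live traces have a last edge that starts in $Y$. A segment that does not begin in $Y$ consists of the head of one of the other $\ell_i-\out(Y)$ live traces. Claim~\ref{cl:count} now gives $g_i\leq2\out(Y)+\delta q+\ell_i-\out(Y)\leq2\ell_i+\delta q$.
\end{proof}

Suppose that (i), (ii) and (iii) all fail, and put $h_i=g_i-\delta q$. We have $\delta q<\tau/8$ and $\ell_1\geq|S_1\cap U|>\tau/2$, so $h_1>\tau/8$ by Claim~\ref{cl:growth}. Claims~\ref{cl:growth} and~\ref{cl:live} give $h_i-h_{i-1}\geq\ell_i/2\geq h_i/4$, that is, $h_i\geq\frac43h_{i-1}$. By the choice of $r$,
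\begin{equation}\label{eq:large}
h_r>6\delta\tau .
\end{equation}
Since (iii) fails, Menger's theorem gives a set $W\subseteq U\setminus Z_r$ with $|W|<2\tau$ that meets every path of $\Gamma[U\setminus Z_r]$ from $S_r$ to $A$. Let $Y$ be the union of $(U\cap Z_r)\setminus Z_0$, the set $W$, and all components of $\Gamma[U\setminus Z_r]-W$ that meet $S_r$. Then $S_r\cap U\subseteq Y$, so every segment begins in $Y$. Every edge counted by $\out(Y)$ has an end in $W$, and $|A\cap Y|\leq q+|W|$. Claim~\ref{cl:count} yields $h_r\leq3\delta|W|<6\delta\tau$, contradicting~\eqref{eq:large}.
\end{proof}

We can now list the important sets. In outcome (i) we find many anchors at once. In outcome (ii) we move to a smaller front. In outcome (iii) we enlarge the front by vertices that are linked to distinct anchors, and we charge the cost to these anchors.

\begin{lemma}\label{lem:list}
Given $t\in V(G)$ and $j\geq1$, one can compute in time $\delta^{O(j)}\cdot n^{O(1)}$ a list $\mathcal L(t,j)$ of $\delta^{O(j)}$ sets that includes every important set $H$ with $t\in H$ and $a(H)\leq j$.
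\end{lemma}

\begin{proof}
A \emph{state} is a pair $(T,B)$ of vertex sets. The two starting states are $(\{t\},\emptyset)$ and $(\{t\},\{t\})$. In a state with $\tau=|T|\geq1$, we compute the sets $Z_i$ and $S_i$ of Lemma~\ref{lem:explore} and put $m=2^r\delta\tau$. There are three kinds of moves, and each move has a \emph{price}.
\begin{itemize}
\item[1.] Choose an integer $q\geq\tau/(8\delta)$ and a set $Q$ from the list of Lemma~\ref{lem:locate} for $T,Z_r,m,q$. Go to $(T\cup Q,B\cup Q)$. The price is $q$.
\item[2.] Choose $i\in\{1,\dots,r\}$, a set $Q$ from the list of Lemma~\ref{lem:locate} for $T,Z_i,m,\tau$, and sets $Q'\subseteq T'\subseteq S_i$ with $|T'|\leq\tau/2$. Go to $(T',B\cup Q\cup Q')$. The price is $\tau$.
\item[3.] Choose sets $Q\subseteq S\subseteq S_r$ with $|S|=2\tau$. Go to $(T\cup S,B\cup Q)$. The price is $\tau$.
\end{itemize}
We have $|S_i|\leq m$, and $m\leq\delta^{O(1)}\pi$ for every move of price $\pi$. So a state has $\delta^{O(\pi)}$ moves of price $\pi$, and they can be generated in time $\delta^{O(\pi)}\cdot n^{O(1)}$. Prices are positive integers. Hence there are $\delta^{O(j)}$ sequences of moves of total price at most $10j+2$, and we explore all of them. Whenever we reach a state $(\emptyset,B)$ with $t\in\core(B)$, we put on the list the component of $G[\core(B)]$ that contains $t$.

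Let $H$ be as in the statement and let $A=A(H)$. We exhibit a sequence of moves along which there is always a set $U$ such that $(T,U)$ is a front of $H$ and $B=A\setminus U$. For one of the starting states we can take $U=H\setminus\{t\}$. Let $\nu$ be the maximum number of vertex-disjoint paths from $T$ to $A\cap U$ in $\Gamma[T\cup U]$, and define
\[
\Psi=2|B|+\nu .
\]
As $\nu\leq|A\cap U|$, we have $0\leq\Psi\leq2j$. Also $\nu\leq\tau$. While $T\neq\emptyset$, we use the first outcome of Lemma~\ref{lem:explore} that holds.

In case (i), we make move~1 with $Q=A\cap U\cap Z_r$ and $q=|Q|$, and replace $U$ by $U\setminus Q$. The value $\nu$ drops by at most $q$, so $\Psi$ increases by at least $q$.

In case (ii), we make move~2 with $Q=A\cap U\cap Z_i$, $T'=S_i\cap U$ and $Q'=A\cap T'$. Here $|Q|\leq\tau$ because (i) fails. We replace $U$ by $U'=U\setminus(Z_i\cup T')$. No vertex of $U'$ is adjacent to $Z_i\supseteq T$, so $(T',U')$ is a front. On any path of $\Gamma[T\cup U]$ from $T$ to $A\cap U'$, the last vertex outside $U'$ lies in $T'$. Thus $\nu$ drops by at most $|Q\cup Q'|$, and $\Psi$ does not decrease.

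In case (iii), we make move~3, where $S$ is the set of first vertices of the $2\tau$ paths and $Q=A\cap S$. We replace $U$ by $U\setminus S$. The new value of $\nu$ is at least $2\tau-|Q|$, so $\Psi$ increases by at least $\tau$.

Moves 1 and 3 therefore have total price at most $2j$. Each of them increases $|T|$ by at most twice its price, which gives a total increase of at most $4j$. Move~2 decreases $|T|$ by at least half its price, so these moves have total price at most $2(4j+1)$. Hence the sequence is finite and has total price at most $10j+2$.

The sequence ends with $T=\emptyset$, so $U=\emptyset$ and $B=A$. The component of $G[\core(A)]$ containing $t$ is a connected superset of $H$ whose anchors all lie in $A$. Since $H$ is important, this component is $H$.
\end{proof}

It remains to assemble an optimal solution from its components without guessing a vertex in each of them.

\begin{theorem}\label{thm:alg}
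Let $\Delta\geq2$ and $k\geq\Delta/2$. For $n$-vertex directed graphs $G$ of maximum degree at most $\Delta$, the value $\opt(G,b)$ can be computed, and hence \DAKC can be solved, in deterministic time $\Delta^{O(b)}\cdot n^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:majority}, no edge leaves $\core(\emptyset)$. We delete this set and add its size to the answer. From now on every nonempty set has at least one anchor. If $b=0$ or $G$ is empty, we return $0$.

For $j=1,\dots,b$, let $K_j$ be a largest connected set with $a(K_j)\leq j$. Such a set is important, so we can find one by scanning the lists $\mathcal L(t,j)$ for all $t\in V(G)$. Let $\partial_j$ be the set of vertices of $K_j$ with a neighbor in $V(G)\setminus K_j$. By Lemma~\ref{lem:majority}, $|\partial_j|\leq\delta j$.

For $1\leq i\leq b$, call a pair $(K,i)$ a \emph{candidate} if $a(K)\leq i$ and either $K=K_i$ or $K\in\mathcal L(t,i)$ for some $t\in\partial_1\cup\dots\cup\partial_i$. For each $i$ there are $\delta^{O(i)}$ candidates. We claim that
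\begin{equation}\label{eq:rec}
\opt(G,b)=\max\bigl\{|K|+\opt(G-K,b-i) : (K,i)\text{ is a candidate}\bigr\}.
\end{equation}
The inequality $\geq$ follows by taking unions. For the converse, let $H$ attain $\opt(G,b)$, and let $H_1,\dots,H_z$ be the vertex sets of the components of $G[H]$. Then $a(H)=\sum_x a(H_x)$. Each $H_x$ is important. Indeed, a connected set $H'\supsetneq H_x$ is not contained in $H$. So if $a(H')\leq a(H_x)$, then $H'\cup(H\setminus H_x)$ is larger than $H$ and has at most $b$ anchors, which is impossible. Let $j=\min_x a(H_x)\geq1$.

Suppose that some $H_x$ meets $\partial_j$. Since $a(H_x)\geq j$, the pair $(H_x,a(H_x))$ is a candidate, and it attains the value $|H|$ in~\eqref{eq:rec}.

Otherwise every $H_x$ is contained in $K_j$ or disjoint from it. If some components are contained in $K_j$, let $H'$ be their union. If none is, let $H'$ be a component with $j$ anchors. In both cases $|H'|\leq|K_j|$ and $a(H')\geq j$, and $H\setminus H'$ is disjoint from $K_j$. Therefore $|H|\leq|K_j|+\opt(G-K_j,b-j)$. This proves~\eqref{eq:rec}.

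We evaluate~\eqref{eq:rec} recursively. A call has $\delta^{O(i)}$ children that reduce the budget by $i$, so there are $\delta^{O(b)}$ calls in total. Each call takes time $\delta^{O(b)}\cdot n^{O(1)}$.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:alg}, together with the results of~\cite[Theorems~2 and~5]{CFG} for $k=1$, give the dichotomy.

\begin{corollary}\label{cor:dichotomy}
Fix $k\geq1$ and $\Delta\geq2$, and assume that $\FPT\neq\W2$. On directed graphs of maximum degree at most $\Delta$, \DAKC is \FPT parameterized by $b$ if and only if $\Delta\leq2k$. It is \FPT parameterized by $p$ if and only if $\Delta\leq2k$ or $k=1$.
\end{corollary}

\section{Conclusions}\label{sec:concl}
For $k\geq2$, the complexity of \DAKC changes abruptly at degree $2k$. Up to this degree the time $\Delta^{O(b)}\cdot n^{O(1)}$ suffices. At degree $2k+1$, trying all sets of anchors is essentially optimal under ETH, even when $p=O(b)$. We finish by showing that the base of the exponential in Theorem~\ref{thm:alg} has to grow polynomially with $\Delta$.

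\begin{theorem}\label{thm:eth}
Assume ETH. There is an $\varepsilon>0$ such that for every sufficiently large fixed $\Delta$ and $k=\lceil\Delta/2\rceil$, \DAKC cannot be solved in time $\Delta^{\varepsilon b}\cdot n^{O(1)}$ on DAGs of maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Consider formulas with $N$ variables in which each clause has at most three literals and each variable occurs in at most three clauses. By the sparsification lemma~\cite{IPZ} and the standard replacement of a variable by a cycle of implications, ETH gives an $\eta>0$ such that satisfiability of these formulas cannot be decided in time $2^{\eta N}\cdot N^{O(1)}$. Put
\[
\mu=\lfloor\tfrac12\log_2k\rfloor,\qquad \rho=3\cdot2^\mu\leq3\sqrt k,\qquad w=k-\rho-1 .
\]
These numbers are positive for large $k$.

Divide the variables into $g=\lceil N/\mu\rceil$ groups of size at most $\mu$. An \emph{element} is an assignment to the variables of one group. Let $\mathcal F$ contain, for every group, the set of its elements, and for every clause, the set of elements that satisfy it. Then $|\mathcal F|\leq4N$, each set has at most $\rho$ elements, and each element lies in at most $3\mu+1$ sets. The formula is satisfiable if and only if $\mathcal F$ has a hitting set of size $g$.

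Divide $\mathcal F$ into $\kappa=\lceil|\mathcal F|/k\rceil$ blocks of at most $k$ sets each. We construct a DAG $G$ whose vertices are sources and \emph{check} vertices.
\begin{itemize}
\item Every element is a source.
\item For each block, add sources $z_0,\dots,z_\rho$ and a check vertex, its \emph{guard}, with arcs from all of them. For each set of the block, add a check vertex with arcs from $z_1,\dots,z_\rho$ and from the elements of that set.
\item Order the check vertices as $c_1,c_2,\dots$ so that $c_1$ is a guard. Add sources $c_{1-w},\dots,c_0$, and add arcs from $c_{i-w},\dots,c_{i-1}$ to $c_i$ for every $i\geq1$.
\end{itemize}
A check vertex has degree at most $2w+2\rho=2k-2\leq\Delta$. A source has degree at most $\max\{k+1,3\mu+1\}\leq\Delta$. A guard has in-degree exactly $k$, and the check vertex of a set has exactly $k-1$ in-neighbors besides the elements of that set. Let
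\[
b=g+\kappa(\rho+1)+w,
\]
and let $p$ be $b$ plus the number of check vertices.

If $\mathcal F$ has a hitting set of size $g$, then this set, together with all the vertices that are not elements, forms a solution. Conversely, let $|H|\geq p$ and $a(H)\leq b$. Every source in $H$ is an anchor. So $H$ consists of exactly $b$ sources and all the check vertices, and no check vertex is an anchor. The guards force all $\kappa(\rho+1)+w$ sources that are not elements into $H$. The remaining $g$ sources of $H$ must then hit every set of $\mathcal F$.

Finally, $b=O(N/\log k)+O(k)$ with absolute implied constants, and $G$ has $O(N)$ vertices for fixed $k$. An algorithm with running time $\Delta^{\varepsilon b}\cdot n^{O(1)}$ would thus decide the formula in time $2^{C\varepsilon N}\cdot N^{O(1)}$, where $C$ does not depend on $\Delta$. Taking $\varepsilon=\eta/C$ completes the proof.
\end{proof}

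We have not optimized the constant in the exponent of Theorem~\ref{thm:alg}, nor the polynomial factor. Can the latter be made near-linear, as it is in~\cite{CFG} for $k>\Delta/2$? The question from~\cite{CFG} of whether \DAKC is \FPT parameterized by $p$ on planar graphs also remains open. The proof of Theorem~\ref{thm:hard} relies on expanders and on crossing wires, and does not apply to that case.

\end{document}
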